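\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathrm{tr}}

\title{Can a DNF be approximated from one side for free?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a real polynomial \emph{one-sided} for a Boolean function $f$ if it vanishes wherever $f$ does. Bazzi's theorem that bounded independence fools DNF formulas rests on one-sided $L_2$ approximators. For a formula with $m$ terms and constant error, his approximators have degree $O(\log^2 m)$, whereas unconstrained approximators need only degree $O(\log m)$. We study whether the constraint can be met at no asymptotic cost.

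We show that it cannot. For infinitely many $m$ there is a DNF formula with at most $m$ terms, satisfied by almost every input, for which every one-sided polynomial with mean squared error at most $0.99$ has degree at least $\kappa\log m$, where $\kappa=(\log\log m)^{1/2-o(1)}$. The same polynomial must have Fourier sparsity and Fourier $\ell_1$ norm at least $m^{\kappa}$. Thus the one-sided form of Mansour's conjecture is false, and squaring a one-sided approximator, as Bazzi and Razborov do, cannot give the $O(\log m)$ bound conjectured by Linial and Nisan. We do not refute either conjecture in its original form.
\end{abstract}

\section{Introduction}

Two conjectures from the early 1990s have guided the study of DNF formulas under the uniform distribution. Linial and Nisan~\cite{LN} conjectured that $O(\log m)$-wise independence fools every formula with $m$ terms to within a constant error. Mansour~\cite{Man94} conjectured that every such formula is approximated in $L_2$, to within a constant error, by a polynomial with $m^{O(1)}$ nonzero Fourier coefficients.

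Bazzi~\cite{Baz} proved the first conjecture with $\log^2m$ in place of $\log m$, and Razborov~\cite{Raz} simplified the proof. Their argument passes through a constrained least squares problem. Say that $q:\bits^n\to\R$ is \emph{one-sided} for $f:\bits^n\to\bits$ if $q(x)=0$ whenever $f(x)=0$. Such a $q$ satisfies
\begin{equation}\label{eq:square}
1-(1-q)^2=f-(f-q)^2 .
\end{equation}
The left side is therefore a polynomial that lies below $f$ everywhere and has mean $\E[f]-\E[(f-q)^2]$. If $q$ has degree $k$, then every $2k$-wise independent distribution satisfies $f$ with at least this probability. Bazzi calls the least value of $\E[(f-q)^2]$ over one-sided $q$ of degree $k$ the \emph{zero-energy} of $f$. He bounds it with a suboptimal choice of $q$, which reaches constant error at degree $O(\log^2m)$.

This leaves open how well the optimal choice does. Without the constraint, degree $O(\log m)$ suffices~\cite{LMN,Bop}. We formulate the problem as two questions.

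\begin{question}\label{q:degree}
For fixed $\epsilon>0$, does every DNF formula $f$ with $m$ terms have a one-sided $q$ of degree $O(\log m)$ with $\E[(f-q)^2]\le\epsilon$?
\end{question}

By~\eqref{eq:square}, a positive answer would give the lower bound on the acceptance probability that Linial and Nisan predicted. For small-bias distributions, the relevant parameter is the Fourier $\ell_1$ norm $\|\widehat q\|_1=\sum_S|\widehat q(S)|$. De, Etesami, Trevisan and Tulsiani~\cite{DETT} obtain one-sided approximators of norm $m^{O(\log m\log\log m)}$. The corresponding question is the one-sided form of Mansour's conjecture.

\begin{question}\label{q:sparse}
For fixed $\epsilon>0$, does every DNF formula $f$ with $m$ terms have a one-sided $q$ with $\E[(f-q)^2]\le\epsilon$ whose Fourier sparsity, or at least whose Fourier $\ell_1$ norm, is $m^{O(1)}$?
\end{question}

Our main result answers both questions in the negative, even for errors close to the trivial value $1$.

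\begin{theorem*}
For infinitely many $m$ there are a DNF formula $f$ with at most $m$ terms and a number $\kappa=(\log\log m)^{1/2-o(1)}$ such that $\Pr[f=1]=1-o(1)$ and the following holds. If $q$ is one-sided for $f$ and $\E[(f-q)^2]\le0.99$, then
\begin{enumerate}
\item the degree of $q$ is at least $\kappa\log m$;
\item the Fourier sparsity and the Fourier $\ell_1$ norm of $q$ are both at least $m^{\kappa}$.
\end{enumerate}
\end{theorem*}

The proof is completed in Section~\ref{sec:size}. It also shows that $q$ has rank at least $m^\kappa$ when viewed as a matrix for a fixed partition of the variables. Since the constant $1$ approximates $f$ with error $o(1)$, the whole cost is due to the constraint.

\subsubsection*{Monotone formulas and the second moment method}

The main step is a statement about monotone formulas. There, a one-sided polynomial is a weighted count of satisfied terms, in which each weight may be negative and may depend on further input bits. The second moment method bounds the acceptance probability from below by $\E[q]^2/\E[q^2]$. Suppose that the terms have size $w$ and that the weights have degree $O(w)$. We show that this bound can then be $o(1)$ for every choice of weights, although the formula is almost always true.

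\begin{theorem*}
For infinitely many $w$ there is a monotone DNF formula $G$ of width $w$ with $\Pr[G=1]=1-o(1)$, such that every one-sided $q$ of degree at most $w(\log w)^{1/2-o(1)}$ satisfies $\E[q]^2\le o(1)\cdot\E[q^2]$.
\end{theorem*}

This is proved in Section~\ref{sec:width}.

\subsubsection*{Scope of the results}

The theorems concern polynomials that are exactly zero on the falsifying assignments. A general lower sandwiching polynomial may be negative there, and Mansour's approximators are unconstrained. So neither original conjecture is refuted. We also do not determine the optimal one-sided degree: our lower bound is $\log m\,(\log\log m)^{1/2-o(1)}$, and we prove no matching upper bound.

\subsection{Related Work}

\paragraph{Bounded independence.}
Braverman~\cite{Bra} extended Bazzi's theorem to circuits of constant depth, and Tal~\cite{Tal} improved the bounds. Luby and Veli\v{c}kovi\'c~\cite{LV} showed that error $\epsilon$ can require $\Omega(\log m\log(1/\epsilon))$-wise independence. That bound exceeds $\log m$ by an unbounded factor only when $\epsilon\to0$. We know of no earlier lower bound of order $\omega(\log m)$ for one-sided approximation at constant error.

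\paragraph{Sparse approximation.}
Mansour~\cite{Man95} proved that sparsity $m^{O(\log\log m)}$ suffices for constant error. Klivans, Lee and Wan~\cite{KLW} proved his conjecture for random formulas. Both~\cite{KLW} and~\cite{DETT} connect sparse approximation with pseudorandom generators. In~\cite{DETT} it is also shown that bias $m^{-\Omega(\log(1/\epsilon))}$ can be necessary to fool a formula with error $\epsilon$. This is again a polynomial bound when $\epsilon$ is constant.

\paragraph{Composition of dual polynomials.}
We construct a dual solution for a composed function from dual solutions for its parts. This strategy comes from the work of Shi and Zhu~\cite{SZ} and Sherstov~\cite{She13} on uniform approximation. Bun and Thaler~\cite{BT} applied such compositions recursively to amplify hardness. Our composition lemma is for $L_2$, and it tracks two degrees at once. The passage from degree to rank in Section~\ref{sec:size} uses an inner product gadget, in the manner of~\cite{SZ} and of the pattern matrix method~\cite{She11}.

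\subsection{Techniques}

Let $F$ be a rare monotone event of width $w$. Two degrees are attached to it. The first, $s\le w$, is the degree below which no polynomial correlates with $F$. The second, $D\ge w$, is the degree below which no \emph{one-sided} polynomial does. We want $D/w$ to be large.

The basic gadget is the event that at least $r$ of many sparse bits are $1$, where the expected number $\lambda$ of ones is much smaller than $r$. The mean degree of its Fourier spectrum is $r-O(\lambda)$. The spectrum itself is much wider: it follows an arcsine law on $r\pm2\sqrt{\lambda r}$. Up to scaling, the only symmetric one-sided polynomial of degree $r$ is the number of satisfied terms, and its spectrum is concentrated near $r-\sqrt{\lambda r}$. A constant fraction of the gadget lies well below that level, and this part can be made orthogonal to all the terms.

Now take the conjunction of $t$ copies and put $W=rt$. By concentration, the two degrees become
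\[
s\approx(1-\alpha)W\quad\text{and}\quad D\ge(1+\beta)W,\qquad\text{where}\quad\alpha\asymp\lambda/r,\quad\beta\asymp1/r .
\]
We can take $\lambda$ only slightly larger than $1/r$. The loss $\alpha$ is then roughly the \emph{square} of the gain $\beta$.

Next we substitute copies of $F$ for the sparse bits. A one-sided polynomial has to pay degree $D$ in each of the $W$ copies that certify the gadget. It also has to pay degree $s$ in each of $\beta W$ further copies. Thus $D/w$ increases by $\beta s/w$, while $s/w$ is multiplied by $1-\alpha$. We can repeat this about $1/\alpha$ times before $s/w$ decays. At that point $D/w$ is about $\beta/\alpha\approx r$, and $\log w\approx r^2$.

Approximate orthogonality would not be enough for this recursion, because a polynomial of small norm can have very large monomial coefficients. All orthogonality relations below are therefore exact, and the errors are kept in the $L_2$ distance between the dual solution and the function.

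\section{Preliminaries}

Logarithms are to base $2$. We write $\mu_p$ for the product measure on $\bits^n$ in which each bit is $1$ with probability $p$. Norms and inner products are those of $L_2(\mu_p)$, and $p=1/2$ unless we say otherwise. For $S\subseteq[n]$ put
\[
x_S=\prod_{i\in S}x_i,\qquad \chi_S(x)=\prod_{i\in S}\frac{x_i-p}{\sqrt{p(1-p)}} .
\]
The $\chi_S$ form an orthonormal basis, and $\widehat h(S)=\ip{h}{\chi_S}$. We write $h^{\le k}$ for the orthogonal projection of $h$ onto the polynomials of degree at most $k$, and define $h^{>k}$ and $h^{\ge k}$ in the same way.

\subsection{Spectral laws}

The \emph{spectral law} of $h\ne0$ gives the integer $d$ the probability $\sum_{|S|=d}\widehat h(S)^2/\|h\|^2$. By Cauchy--Schwarz, the spectral laws of unit vectors $h,h'$ are within $\|h-h'\|$ in total variation. The normalized Krawtchouk polynomials
\[
\phi_d=\binom nd^{-1/2}\sum_{|S|=d}\chi_S\qquad(0\le d\le n)
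\]
form an orthonormal basis of the symmetric functions.

\subsection{Monotone functions and witnesses}

Let $F:\bits^n\to\bits$ be monotone and nonconstant. A set $S$, and the monomial $x_S$, are \emph{accepting} if $F(\mathbf 1_S)=1$. Accepting monomials vanish wherever $F$ does. The \emph{width} of $F$ is the largest size of a minimal accepting set.

\begin{fact}\label{fact:ideal}
If $q$ is one-sided for $F$, then every monomial in the multilinear expansion of $q$ is accepting.
\end{fact}
\begin{proof}
The coefficient of $x_S$ is $\sum_{U\subseteq S}(-1)^{|S\setminus U|}q(\mathbf 1_U)$. If $S$ is not accepting, then no subset of $S$ is, and every summand is zero.
\end{proof}

\begin{definition}
Let $0<s\le D$. A function $\psi:\bits^n\to\R$ is an \emph{$(s,D,\delta)$-witness} for $F$ if
\begin{enumerate}
\item $\|\psi-F\|\le\delta\|F\|$;
\item $\ip{\psi}{x_S}=0$ whenever $|S|<s$;
\item $\ip{\psi}{x_S}=0$ whenever $S$ is accepting and $|S|<D$.
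\end{enumerate}
\end{definition}

A witness has mean zero. Hence $\E[F]=\E[F-\psi]\le\delta\sqrt{\E[F]}$, that is,
\begin{equation}\label{eq:rare}
\E[F]\le\delta^2 .
\end{equation}

\section{A lower bound in terms of width}\label{sec:width}

This section is devoted to the following quantitative form of the monotone result.

\begin{theorem}\label{thm:width}
For every sufficiently large integer $r$ there are a monotone function $G:\bits^n\to\bits$ of width $w$ and a number $K$, with
\[
\log w=\Theta\Big(\frac{r^2}{\log^3r}\Big),\qquad K=\Theta\Big(\frac{r}{\log^4r}\Big),\qquad n\le2^{2w},
\]
such that under the uniform distribution:
\begin{enumerate}
\item $\Pr[G=0]\le e^{-r}$;
\item every $q$ that is one-sided for $G$ and has degree less than $Kw$ satisfies $|\E[q]|\le e^{-r}\|q\|$.
\end{enumerate}
\end{theorem}

The function $G$ is defined in Figure~\ref{fig:G}, and the parameters listed there are fixed for the rest of the paper. We always assume that $r$ is larger than a suitable absolute constant.

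\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\linewidth}\small
\underline{\textsf{Parameters}}
\[
\lambda_0=\frac{\log^4r}{r},\qquad t=r^7,\qquad W=rt,\qquad \alpha=\frac{4\lambda_0}{r},\qquad \beta=\frac1{7r},\qquad L=\Big\lfloor\frac1{2\alpha}\Big\rfloor .
\]
\underline{\textsf{The gadget for a bias $p\in(0,r^{-3}]$}}
\begin{enumerate}
\item $T_p$ is the function of $\lfloor\lambda_0/p\rfloor$ bits that equals $1$ when at least $r$ of them are $1$.
\item $H_p$ is the conjunction of $t$ copies of $T_p$ on disjoint variables.
\end{enumerate}
\underline{\textsf{Construction}}
\begin{enumerate}
\item $F_0$ is the conjunction of $4r^3$ uniform bits.
\item For $0\le\ell<L$, put $p_\ell=\E[F_\ell]$ and $F_{\ell+1}=H_{p_\ell}\circ F_\ell$. That is, the inputs of $H_{p_\ell}$ are replaced by copies of $F_\ell$ on disjoint variables.
\item $G$ is the disjunction of $\lceil r/\E[F_L]\rceil$ copies of $F_L$ on disjoint variables.
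\end{enumerate}
\end{minipage}}
\caption{The function $G$.}\label{fig:G}
\end{figure}

The proof uses two lemmas. The first provides a witness for the gadget. Note that all minimal accepting sets of $H_p$ have size exactly $W$.

\begin{lemma}\label{lem:gadget}
For every $0<p\le r^{-3}$, the function $H_p$ has, under $\mu_p$, a
\[
\big((1-\alpha)W,\ (1+\beta)W,\ 3e^{-r^3/4}\big)\text{-witness}
\]
that is a polynomial of degree at most $3W$.
\end{lemma}

The second lemma combines witnesses.

\begin{lemma}\label{lem:compose}
Let $F$ be monotone with mean $p\le1/2$, and suppose that it has an $(s,D,\delta)$-witness. Let $H:\bits^N\to\bits$ be monotone, with all accepting sets of size at least $W$. Suppose that $H$ has, under $\mu_p$, an $(s',D',\delta')$-witness of degree at most $k$, where $\delta'\le1$. Let $R\ge\max\{1,k+pN\}$ and assume $3R\delta\le1$. Then $H\circ F$ has an
\[
\big(ss',\ \ WD+(D'-W)s,\ \ \delta'+250R\delta\big)\text{-witness}.
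\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For $0\le\ell\le L$ define
\[
w_\ell=4r^3W^\ell,\qquad s_\ell=\tfrac14(1-\alpha)^\ell w_\ell,\qquad D_\ell=\big(1+\tfrac18\beta\ell\big)w_\ell,\qquad \delta_\ell=3(2000W)^\ell e^{-r^3/4}.
\]
Since $\alpha L\le1/2$, we have $s_\ell\ge w_\ell/8$. Since $L\le r^2$, we have $\delta_\ell\le e^{-r^3/5}$. We claim that $F_\ell$ has width $w_\ell$ and has an $(s_\ell,D_\ell,\delta_\ell)$-witness.

For $\ell=0$ take $\psi=F_0^{\ge w_0/4}$. The spectral law of $F_0$ is $\mathrm{Bin}(w_0,1/2)$, so Hoeffding's inequality gives $\|\psi-F_0\|^2\le e^{-w_0/8}\|F_0\|^2\le\delta_0^2\|F_0\|^2$. There is no accepting set of size less than $D_0=w_0$. Hence $\psi$ is a witness.

Assume the claim for some $\ell<L$. By~\eqref{eq:rare} we have $p_\ell\le\delta_\ell^2\le r^{-3}$, so $H_{p_\ell}$ is defined and Lemma~\ref{lem:gadget} applies. The number $N$ of inputs of $H_{p_\ell}$ satisfies $p_\ell N\le\lambda_0t\le W$. We may therefore apply Lemma~\ref{lem:compose} with $R=4W$. The resulting parameters satisfy
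\[
(1-\alpha)Ws_\ell=s_{\ell+1},\qquad WD_\ell+\beta Ws_\ell\ge D_{\ell+1},\qquad 3e^{-r^3/4}+1000W\delta_\ell\le\delta_{\ell+1}.
\]
The width is multiplied by $W$. This proves the claim.

Put $w=w_L$ and $K=D_L/w$. As $L=\Theta(r^2/\log^4r)$, both have the stated order. Write $F=F_L$, $p=\E[F]$ and $\delta=\delta_L$, and let $\psi$ be the witness for $F$. The function $G$ is the disjunction of $M=\lceil r/p\rceil$ copies of $F$. It has width $w$, and $\Pr[G=0]=(1-p)^M\le e^{-r}$. Since $\E[F_\ell]\ge2^{-w_\ell}$, its number of variables is at most
\[
4r^3\cdot\prod_{\ell<L}\big(t\,2^{w_\ell}\big)\cdot2r\,2^{w}\le2^{2w}.
\]

It remains to prove the second item. Let
\[
\theta=\frac{1-F+\psi}{1-p}.
\]
Then $\E[\theta]=1$ and $\Var[\theta]\le4\|\psi-F\|^2\le4\delta^2p$. Moreover $\theta$ is orthogonal to every accepting monomial of $F$ of degree less than $Kw$, because both $1-F$ and $\psi$ are. An accepting monomial of $G$ has an accepting factor in at least one copy. So $\Theta=\theta^{\otimes M}$ is orthogonal to every accepting monomial of $G$ of degree less than $Kw$. Also
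\[
\|\Theta-1\|^2\le(1+4\delta^2p)^M-1\le e^{8r\delta^2}-1\le e^{-2r}.
\]
If $q$ is one-sided for $G$ and has degree less than $Kw$, then Fact~\ref{fact:ideal} gives $\ip{q}{\Theta}=0$. Hence $|\E[q]|=|\ip{q}{1-\Theta}|\le e^{-r}\|q\|$.
\end{proof}

\subsection{A witness for the gadget}

Fix $0<p\le r^{-3}$ and work under $\mu_p$. In this subsection and in the appendix we write
\[
n=\lfloor\lambda_0/p\rfloor,\qquad \lambda=np\in[\lambda_0/2,\lambda_0],\qquad \sigma=\sqrt{\lambda r},\qquad T=T_p,\qquad H=H_p .
\]
Thus $\sigma=\Theta(\log^2r)$. Let $Y=\sum_{|S|=r}x_S$ be the number of satisfied terms of $T$, and put $A_d=\ip{Y}{\phi_d}$. We need the following estimates, which are proved in Appendix~\ref{app:spectrum}.

\begin{lemma}\label{lem:spectrum}
Let $\mathbf d$ be distributed according to the spectral law of $T$. Then
\begin{enumerate}
\item $\E[\mathbf d]\ge r-2\lambda$;
\item $\E[2^{\mathbf d}]\le4^r$;
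\item $\Pr[\mathbf d\le r-3\sigma/2]\ge1/5$;
\item $A_d>0$ for $0\le d\le r$, and $A_{d-1}\le0.9A_d$ for $1\le d\le r-5\sigma/4$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Call a level $d$ \emph{deep} if $d\le r-3\sigma/2$. Let $d_*=\lfloor r-5\sigma/4\rfloor$, which exceeds every deep level by at least $\sigma/4-1$. Define a linear operator $U$ on the symmetric functions by
\[
U\phi_d=\begin{cases}\phi_d-(A_d/A_{d_*})\,\phi_{d_*}&\text{if $d$ is deep,}\\ \phi_d&\text{otherwise.}\end{cases}
\]
It has two exact orthogonality properties.
\begin{itemize}
\item[(a)] $U\phi_d$ is orthogonal to every monomial of degree less than $d$. Indeed, it involves only levels that are at least $d$.
\item[(b)] If $d$ is deep, then $U\phi_d$ is orthogonal to every monomial of degree exactly $r$. Indeed, $\ip{U\phi_d}{Y}=0$, and by symmetry all these monomials have the same inner product with $U\phi_d$.
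\end{itemize}
Write $U=I-V$. Then $V^2=0$, so $U^{-1}=I+V$. By item~4 of Lemma~\ref{lem:spectrum},
\[
\|V\|^2=\sum_{d\text{ deep}}(A_d/A_{d_*})^2\le\sum_{j\ge\sigma/4-1}0.81^{\,j}\le r^{-20}.
\]
Put $\epsilon=r^{-10}$, so that $\|U\|,\|U^{-1}\|\le1+\epsilon$.

Expand $T'=U^{-1}T$ as $\sum_dc_d\phi_d$. This gives the identity
\[
H=T^{\otimes t}=\sum_{d_1,\dots,d_t}c_{d_1}\cdots c_{d_t}\;U\phi_{d_1}\otimes\cdots\otimes U\phi_{d_t}.
\]
Call a tuple $(d_1,\dots,d_t)$ \emph{good} if $\sum_id_i\ge t(r-4\lambda)$ and at least $t/7$ of its entries are deep. Let $\psi$ be the part of the sum that comes from good tuples.

We first check orthogonality. Suppose that a monomial $x_S=x_{S_1}\otimes\cdots\otimes x_{S_t}$ is not orthogonal to the summand of some good tuple. By (a), $|S_i|\ge d_i$ for every $i$, and so $|S|\ge t(r-4\lambda)\ge(1-\alpha)W$. If $S$ is accepting, then $|S_i|\ge r$ for every $i$, and by (b) we have $|S_i|\ge r+1$ whenever $d_i$ is deep. In that case $|S|\ge rt+t/7=(1+\beta)W$.

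Next we bound the distance to $H$. Let $\mathbf d'$ have the spectral law of $T'$. Since $\|T'-T\|\le\epsilon\|T\|$, the laws of $\mathbf d'$ and $\mathbf d$ are within $2\epsilon$ in total variation. By item~2 of Lemma~\ref{lem:spectrum}, $\E[(\mathbf d-3r)_+]\le\E[2^{\mathbf d-3r}]\le2^{-r}$. Items~1 and~3 then give
\[
\E[\min\{\mathbf d',3r\}]\ge r-2\lambda-2^{-r}-6r\epsilon\ge r-3\lambda,\qquad \Pr[\mathbf d'\text{ is deep}]\ge\tfrac16 .
\]
By Hoeffding's inequality, $t$ independent copies of $\mathbf d'$ fail to form a good tuple with probability at most
\[
\exp\Big(-\frac{2t\lambda^2}{9r^2}\Big)+\exp\Big(-\frac{2t}{42^2}\Big)\le2e^{-t/r^4}=2e^{-r^3}.
\]
Now $H-\psi$ is the image under $U^{\otimes t}$ of the orthogonal projection of $(T')^{\otimes t}$ onto the tuples that are not good. Therefore
\[
\|H-\psi\|\le(1+\epsilon)^t\sqrt{2e^{-r^3}}\,\|T'\|^t\le(1+\epsilon)^{2t}\sqrt2\,e^{-r^3/2}\|H\|\le2e^{-r^3/4}\|H\|.
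\]

Finally, replace $\psi$ by $\psi^{\le3W}$. This does not change its inner product with any monomial of degree at most $3W$, so the orthogonality relations remain true. By item~2 of Lemma~\ref{lem:spectrum} and Markov's inequality,
\[
\|H^{>3W}\|^2\le2^{-3W}4^{rt}\|H\|^2=2^{-W}\|H\|^2 .
\]
Hence $\|\psi^{\le3W}-H\|\le\|\psi-H\|+\|H^{>3W}\|\le3e^{-r^3/4}\|H\|$.
\end{proof}

\subsection{Composing witnesses}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
Let $\psi$ and $\Psi$ be the witnesses for $F$ and $H$. Put
\[
\xi=\psi-\frac{F-p}{1-p}=(\psi-F)+\frac{p(1-F)}{1-p}.
\]
Then $\E[\xi]=0$. By~\eqref{eq:rare} we have $\sqrt p\le\delta$, and so
\begin{equation}\label{eq:xi}
\|\xi\|\le\delta\sqrt p+\frac{p}{\sqrt{1-p}}\le3\delta\sqrt p .
\end{equation}
For a complex number $z$, define a linear map from functions $h$ of one $p$-biased bit to functions on the domain of $F$ by
\[
\Phi_zh=h\circ F+z\,h(1)\,\xi .
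\]
The map $\Phi_0$ is an isometry, and $\Phi_0^{\otimes N}H=H\circ F$. Our witness is $\widetilde\Psi=\Phi_1^{\otimes N}\Psi$.

\medskip\noindent\emph{Orthogonality.}
For a monomial $x_S$ on the domain of $F$, put
\[
u_S=\E[x_S\mid F=0],\qquad v_S=\ip{\psi}{x_S}/p .
\]
Since $F+\xi=\psi+p(1-F)/(1-p)$, we have
\[
\ip{\Phi_1h}{x_S}=(1-p)u_S\,h(0)+p(u_S+v_S)\,h(1)=\E_{y\sim\mu_p}\big[h(y)(u_S+v_Sy)\big].
\]
Consequently, for a monomial $x_S=x_{S_1}\otimes\cdots\otimes x_{S_N}$ on the domain of $H\circ F$,
\[
\ip{\widetilde\Psi}{x_S}=\sum_{B\subseteq[N]}\ip{\Psi}{y_B}\prod_{i\in B}v_{S_i}\prod_{i\notin B}u_{S_i}.
\]
Suppose that this is nonzero, and fix a set $B$ whose summand is nonzero. Then $|B|\ge s'$, and $|S_i|\ge s$ for every $i\in B$. Hence $|S|\ge ss'$.

Suppose also that $S$ is accepting. Let $A$ be the set of indices $i$ for which $S_i$ is accepting for $F$. Then $A$ is accepting for $H$, so $|A|\ge W$. For $i\in A$ we have $u_{S_i}=0$. Therefore $i\in B$, so $v_{S_i}\ne0$ and $|S_i|\ge D$. In particular $B\supseteq A$ is accepting for $H$, and so $|B|\ge D'$. Since $D\ge s$,
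\[
|S|\ge|A|(D-s)+|B|s\ge W(D-s)+D's=WD+(D'-W)s .
\]

\medskip\noindent\emph{Distance.}
The number $N$ may be very large, so we need a bound that depends only on $pN$ and $k$. Let $\rho=1/(3R\delta)\ge1$ and suppose that $|z|\le\rho$. Write a complex function of one bit as $h=h_0+h_1\chi$, where $\chi$ is the normalized $p$-biased character. Put $a=\sqrt p\,|h_0|+|h_1|$. Then $\sqrt p\,|h(1)|\le a$, and~\eqref{eq:xi} gives $\|z\,h(1)\,\xi\|\le a/R$. Because $\xi$ is orthogonal to the constants,
\[
\|\Phi_zh\|^2\le\|h\|^2+\frac{2a|h_1|}{R}+\frac{a^2}{R^2}\le\|h\|^2+\frac{3a^2}R\le\Big(1+\frac{6p}R\Big)|h_0|^2+\Big(1+\frac6R\Big)|h_1|^2 .
\]
An inequality between positive semidefinite forms is preserved by tensor powers. As $\Psi$ has degree at most $k$, we obtain
\[
\|\Phi_z^{\otimes N}\Psi\|^2\le\Big(1+\frac{6p}R\Big)^N\Big(1+\frac6R\Big)^k\|\Psi\|^2\le e^6\|\Psi\|^2 .
\]
The vector-valued polynomial $z\mapsto\Phi_z^{\otimes N}\Psi-\Phi_0^{\otimes N}\Psi$ thus vanishes at $0$ and has norm at most $2e^3\|\Psi\|$ on the disc $|z|\le\rho$. By the Schwarz lemma, its norm at $z=1$ is at most
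\[
\frac{2e^3\|\Psi\|}{\rho}\le12e^3R\delta\|H\|\le250R\delta\|H\|,
\]
where we used $\|\Psi\|\le2\|H\|$. Finally, $\|\Phi_0^{\otimes N}\Psi-H\circ F\|=\|\Psi-H\|\le\delta'\|H\|$ and $\|H\circ F\|=\|H\|$. The triangle inequality completes the proof.
\end{proof}

\section{A lower bound in terms of size}\label{sec:size}

We now pass from width to the number of terms, and from degree to sparsity and rank. The following is the precise form of the main theorem.

\begin{theorem}\label{thm:size}
For every sufficiently large $r$ there are an integer $m$, a DNF formula $f$ with at most $m$ terms, a partition of its variables into two sets, and a number $\kappa$, with
\[
\log\log m=\Theta\Big(\frac{r^2}{\log^3r}\Big),\qquad\kappa=\Theta\Big(\frac r{\log^4r}\Big),\qquad\Pr[f=0]\le e^{-r},
\]
such that the following holds. If $q$ is one-sided for $f$ and $\E[(f-q)^2]\le0.99$, then
\begin{enumerate}
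\item the degree of $q$ is at least $\kappa\log m$;
\item the Fourier $\ell_1$ norm of $q$, its Fourier sparsity, and its rank as a matrix for the given partition are all at least $m^\kappa$.
\end{enumerate}
\end{theorem}

Let $G,n,w,K$ be as in Theorem~\ref{thm:width}, and put $b=12w$. Define the balanced function
\[
g(u,v,z)=\sum_{j=1}^bu_jv_j+\sum_{j=1}^bz_j\pmod 2,\qquad u,v,z\in\bits^b,
\]
and let $f=G\circ g$. We partition the variables by putting all the $v$-variables on one side and all the $u$- and $z$-variables on the other. For a function $q$ of these variables, define
\[
\|q\|_{\tr}=\inf\Big\{\sum_j\|a_j\|\,\|a_j'\|\ :\ q=\sum_ja_j(u,z)\,a_j'(v)\Big\}.
\]
The Fourier expansion and the singular value decomposition give, respectively,
\begin{equation}\label{eq:trace}
\|q\|_\tr\le\|\widehat q\|_1\qquad\text{and}\qquad\|q\|_\tr\le\sqrt{\mathrm{rank}(q)}\,\|q\| .
\end{equation}
Each character has rank one, so the rank of $q$ is at most its Fourier sparsity. The theorem follows from the next lemma.

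\begin{lemma}\label{lem:lift}
Every $q$ that is one-sided for $f$ satisfies
\[
|\E[q]|\le e^{-r}\|q\|+4\cdot2^{-3Kw^2}\|q\|_\tr .
\]
If $q$ has degree less than $12Kw^2$, then the second term can be omitted.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The function $G$ has at most $n^w\le2^{2w^2}$ minimal accepting sets. Each of them becomes a function of at most $3bw=36w^2$ variables, and hence a disjunction of at most $2^{36w^2}$ terms. So $f$ has a DNF formula with at most $m=2^{40w^2}$ terms. Put $\kappa=K/20$. The orders of $\log\log m$ and $\kappa$ follow from Theorem~\ref{thm:width}, and $\Pr[f=0]=\Pr[G=0]\le e^{-r}$.

If $\E[(f-q)^2]\le0.99$, then $\|1-q\|\le\sqrt{0.99}+e^{-r/2}\le0.996$. Hence $\E[q]\ge0.004$ and $\|q\|\le2$. Lemma~\ref{lem:lift} now shows that $q$ has degree at least $12Kw^2\ge\kappa\log m$. It also shows that
\[
\|q\|_\tr\ge\frac{2^{3Kw^2}}{2000}\ge2\cdot2^{2Kw^2}=2m^\kappa .
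\]
The second item follows from~\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $g_1,\dots,g_n$ be the values of the $n$ copies of $g$. They are independent uniform bits. Put
\[
Q(x)=\E[q\mid(g_1,\dots,g_n)=x].
\]
Then $Q$ is one-sided for $G$, $\E[Q]=\E[q]$, and $\|Q\|\le\|q\|$. Its Fourier coefficients are
\[
\widehat Q(S)=\pm\E\Big[q\prod_{i\in S}(-1)^{g_i}\Big].
\]

Every character in the Fourier expansion of $\prod_{i\in S}(-1)^{g_i}$ contains all $b|S|$ of the corresponding $z$-variables. So if $q$ has degree less than $bKw=12Kw^2$, then $Q$ has degree less than $Kw$. In that case Theorem~\ref{thm:width} gives $|\E[q]|\le e^{-r}\|q\|$.

In general, Parseval's identity shows that the kernel $(-1)^{\sum_ju_jv_j}$ on $\bits^b\times\bits^b$ defines an operator of norm $2^{-b/2}$ on $L_2$ of the uniform measure. Taking tensor products, we get
\[
|\widehat Q(S)|\le2^{-b|S|/2}\|q\|_\tr=2^{-6w|S|}\|q\|_\tr .
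\]
Split the expansion of $Q$ in the monomials $x_S$ as $Q=Q_1+Q_2$, where $Q_1$ collects the monomials of degree less than $Kw$. By Fact~\ref{fact:ideal}, $Q_1$ is one-sided for $G$. Only characters of degree at least $Kw$ contribute to $Q_2$. The absolute values of the monomial coefficients of $\chi_S=\prod_{i\in S}(2x_i-1)$ sum to $3^{|S|}$. Since $3n\le2^{3w}$,
\[
\|Q_2\|\le\sum_{|S|\ge Kw}3^{|S|}|\widehat Q(S)|\le\|q\|_\tr\sum_{j\ge Kw}\big(3n\,2^{-6w}\big)^j\le2\cdot2^{-3Kw^2}\|q\|_\tr .
\]
Applying Theorem~\ref{thm:width} to $Q_1$, we conclude that
\[
|\E[q]|\le e^{-r}\|Q_1\|+\|Q_2\|\le e^{-r}\|q\|+2\|Q_2\| .\qedhere
\]
\end{proof}

\begin{thebibliography}{DETT10}

\bibitem[Baz09]{Baz}
L.~Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 38(6), 2009.

\bibitem[Bop97]{Bop}
R.~Boppana. The average sensitivity of bounded-depth circuits. \emph{Inform. Process. Lett.}, 63(5), 1997.

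\bibitem[Bra10]{Bra}
M.~Braverman. Polylogarithmic independence fools $\mathrm{AC}^0$ circuits. \emph{J. ACM}, 57(5), 2010.

\bibitem[BT17]{BT}
M.~Bun and J.~Thaler. A nearly optimal lower bound on the approximate degree of $\mathrm{AC}^0$. In \emph{FOCS}, 2017.

\bibitem[DETT10]{DETT}
A.~De, O.~Etesami, L.~Trevisan and M.~Tulsiani. Improved pseudorandom generators for depth 2 circuits. In \emph{RANDOM}, 2010.

\bibitem[KLW10]{KLW}
A.~Klivans, H.~Lee and A.~Wan. Mansour's conjecture is true for random DNF formulas. In \emph{COLT}, 2010.

\bibitem[LMN93]{LMN}
N.~Linial, Y.~Mansour and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM}, 40(3), 1993.

\bibitem[LN90]{LN}
N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica}, 10(4), 1990.

\bibitem[LV96]{LV}
M.~Luby and B.~Veli\v{c}kovi\'c. On deterministic approximation of DNF. \emph{Algorithmica}, 16, 1996.

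\bibitem[Man94]{Man94}
Y.~Mansour. Learning Boolean functions via the Fourier transform. In \emph{Theoretical Advances in Neural Computation and Learning}. Kluwer, 1994.

\bibitem[Man95]{Man95}
Y.~Mansour. An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. \emph{J. Comput. System Sci.}, 50(3), 1995.

\bibitem[Raz09]{Raz}
A.~Razborov. A simple proof of Bazzi's theorem. \emph{ACM Trans. Comput. Theory}, 1(1), 2009.

\bibitem[She11]{She11}
A.~Sherstov. The pattern matrix method. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem[She13]{She13}
A.~Sherstov. The intersection of two halfspaces has high threshold degree. \emph{SIAM J. Comput.}, 42(6), 2013.

\bibitem[SZ09]{SZ}
Y.~Shi and Y.~Zhu. Quantum communication complexity of block-composed functions. \emph{Quantum Inf. Comput.}, 9(5--6), 2009.

\bibitem[Tal17]{Tal}
A.~Tal. Tight bounds on the Fourier spectrum of $\mathrm{AC}^0$. In \emph{CCC}, 2017.

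\end{thebibliography}

\appendix
\section{The spectrum of a sparse threshold}\label{app:spectrum}

Here we prove Lemma~\ref{lem:spectrum}. Recall that $p\le r^{-3}$, $\lambda=np=\Theta(\log^4r/r)$ and $\sigma=\sqrt{\lambda r}$. Let $Z=\sum_ix_i$, so that $T$ is the indicator of $Z\ge r$. For $r\le j<n$,
\begin{equation}\label{eq:ratio}
\frac{\Pr[Z=j+1]}{\Pr[Z=j]}=\frac{(n-j)p}{(j+1)(1-p)}\le\frac\lambda r,\qquad\text{and hence}\qquad\Pr[Z=r\mid Z\ge r]\ge1-\frac\lambda r .
\end{equation}
Let $\Delta=\sum_i(I-\E_i)$, where $\E_i$ averages over the $i$th bit. Then $\Delta\chi_S=|S|\chi_S$. The spectral law of a unit vector is therefore its spectral measure for $\Delta$.

\begin{proof}[Proof of Lemma~\ref{lem:spectrum}]
\emph{Item 1.} A bit is pivotal for $T$ exactly when $r-1$ of the other bits are $1$. Thus
\[
\ip{T}{\Delta T}=np(1-p)\Pr[\mathrm{Bin}(n-1,p)=r-1]=(1-p)\,r\Pr[Z=r].
\]
By~\eqref{eq:ratio}, $\E[\mathbf d]\ge r(1-p)(1-\lambda/r)\ge r-2\lambda$.

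\medskip\noindent\emph{Item 2.} For a real function $h=h_0+h_1\chi$ of one bit we have $h_1^2=p(1-p)(h(1)-h(0))^2$. It follows that
\[
h_0^2+2h_1^2\le(1+2p)(1-p)\,h(0)^2+3p\,h(1)^2 .
\]
Taking the $n$th tensor power and using~\eqref{eq:ratio}, we get
\[
\sum_S2^{|S|}\widehat T(S)^2\le(1+2p)^n\,\E[3^ZT]\le\frac{e^{2\lambda}\,3^r}{1-3\lambda/r}\Pr[Z=r]\le4^r\|T\|^2 .
\]

\medskip\noindent\emph{Item 3.} On functions of $Z$, the operator $\Delta$ acts by
\[
(\Delta h)(j)=j(1-p)\big(h(j)-h(j-1)\big)+(n-j)p\big(h(j)-h(j+1)\big).
\]
Let $\mathbf e_j$ be the indicator of $Z=j$, scaled to have norm one. In this orthonormal basis the self-adjoint operator $X=(r-\Delta)/\sigma$ is tridiagonal, with entries
\[
\ip{\mathbf e_j}{X\mathbf e_j}=\frac{r-j-\lambda+2jp}{\sigma},\qquad \ip{\mathbf e_j}{X\mathbf e_{j+1}}=\frac{\sqrt{(j+1)(1-p)(\lambda-jp)}}{\sigma}.
\]
Let $r\to\infty$, with any admissible choice of $p$ for each $r$. Then $\sigma\to\infty$ and $rp/\lambda\to0$. When $j-r$ is bounded, the diagonal entries tend to $0$ and the off-diagonal entries tend to $1$. So for every fixed $k$, the moment $\ip{\mathbf e_r}{X^k\mathbf e_r}$ tends to the number of closed walks of length $k$ from the origin in $\mathbb Z$. This number is $\E[(2\cos\omega)^k]$, where $\omega$ is uniform on $[0,\pi]$.

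The law of $2\cos\omega$ has compact support, so convergence of moments implies that the spectral measure of $\mathbf e_r$ for $X$ converges weakly to it. By~\eqref{eq:ratio}, $\big\|T/\|T\|-\mathbf e_r\big\|^2\le2\lambda/r\to0$. Hence $(r-\mathbf d)/\sigma$ has the same limit law. That law has no atoms, and so
\[
\Pr[\mathbf d\le r-3\sigma/2]\longrightarrow\frac{\arccos(3/4)}{\pi}>0.23 .
\]
The choice of $p$ was arbitrary. The bound $1/5$ therefore holds for all large $r$, uniformly in $p$.

\medskip\noindent\emph{Item 4.} Substituting $x_i=p+\sqrt{p(1-p)}\,\chi_{\{i\}}$ into $Y$ gives
\[
A_d=\binom nd^{1/2}\binom{n-d}{r-d}\,p^{r-d}\big(p(1-p)\big)^{d/2}>0\qquad(0\le d\le r).
\]
For $1\le d\le r-5\sigma/4$ it follows that
\[
\frac{A_{d-1}}{A_d}=\frac1{r-d+1}\sqrt{\frac{d(n-d+1)p}{1-p}}\le\frac{4}{5\sigma}\cdot\frac{\sigma}{\sqrt{1-p}}\le0.9 .\qedhere
\]
\end{proof}

\end{document}
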